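\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cur}[1]{\llbracket#1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cone}{\mathbin{{\times}\mspace{-9mu}{\times}}}
\newcommand\res{\mathbin{\hbox{\vrule height 7pt width .3pt depth 0pt\vrule height .3pt width 5pt depth 0pt}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

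\title[A short proof of uniqueness of tangent cones]{A short proof of the uniqueness of boundary tangent cones for two-dimensional almost-minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirsch and Marini that a two-dimensional almost-minimizing current has a unique tangent cone at each point of a $C^{1,\alpha}$ boundary, with a power rate of convergence. It rests on an epiperimetric inequality which holds for all curves on the sphere, whether or not they are close to a geodesic, and which follows from Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an integral current, let $\iota_{x,r}(z):=\frac{z-x}{r}$ and let $T_{x,r}:=(\iota_{x,r})_\sharp T$. If $T$ is area minimizing, the subsequential limits of $T_{x,r}$ as $r\to0$ are cones, called the tangent cones of $T$ at $x$. Whether there can be more than one is an open problem in general.

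For two-dimensional currents, White \cite{White} proved uniqueness at interior points by means of an \emph{epiperimetric inequality}, a tool which goes back to Reifenberg \cite{Reifenberg}. De Lellis, Spadaro and Spolaor \cite{DSS} extended his theorem to almost minimizers, and Hirsch and Marini \cite{HM} to boundary points. De Lellis, Nardulli and Steinbr\"uchel \cite{DNS} then treated boundaries of higher multiplicity by a reduction to \cite{HM}. For area minimizers of higher dimension, at boundary points of least density, see \cite{Fleschler}.

The proofs in \cite{White,DSS,HM,DNS} rely on the same construction. A curve close to the cross-section of a minimizing cone is approximated by Lipschitz graphs, these are rewritten over optimal planes, and the areas of their conical and harmonic extensions are compared by Taylor expansion. The classification of minimizing cones and a compactness argument are then needed to apply the resulting inequality at every small scale.

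In this paper we prove the theorem of \cite{HM} without these steps. We work with the notion of almost minimality used there.

\begin{definition}\label{def:am}
A two-dimensional integer rectifiable current $T$ in $\R^{2+n}$ is \emph{almost minimizing at $y\in\spt(T)$} if, for some $C_0,r_0,\alpha_0>0$,
\begin{equation}\label{eq:am}
\norm{T}(B_r(y))\le(1+C_0r^{\alpha_0})\norm{T+\partial X}(B_r(y))
\end{equation}
whenever $0<r<r_0$ and $X$ is an integral $3$-current supported in $B_r(y)$. It is \emph{almost minimizing in} an open set $U$ if this holds at every $y\in\spt(T)\cap U$, and \emph{uniformly} so if $C_0,r_0,\alpha_0$ do not depend on $y$.
\end{definition}

\begin{theorem}[{\cite{HM}}]\label{thm:main}
Let $T$ be a two-dimensional integer rectifiable current in $\R^{2+n}$ which is almost minimizing in an open set $U$. Suppose that $\partial T=\cur{\Gamma}$ in $U$ for a $C^{1,\alpha_1}$ curve $\Gamma$. Then for each $x\in\Gamma\cap U$ there is a unique area minimizing cone $S$, with $0\in\spt(\partial S)$, such that $T_{x,r}\to S$ in the sense of currents as $r\to0$.
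\end{theorem}

We also prove the refinements given in \cite{HM}: the form of $S$, the rates of convergence, and the splitting of $T$ near $x$ (Theorem \ref{thm:precise}).

The main point is the following. Let $Z$ be an integral $1$-current of mass $L$ in the unit sphere, whose boundary lies in a pair of antipodal points. The cone over $Z$ has area $L/2$. We show that there is always a current $H$ with the same boundary as this cone and with
\begin{equation}\label{eq:intro}
2\,\bM(H)\le L-\frac{\dist(L,\pi\Z)}{2(1+L)}.
\end{equation}
To construct $H$ we parametrize each curve of $Z$ with constant speed and take its harmonic extension, as a map into $\R^{2+n}$. No cone or plane appears in \eqref{eq:intro}, so it applies at almost every scale before anything is known about blow-ups.

Expanding a constant speed parametrization in Fourier series is the idea of Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}; for harmonic surfaces see Morse and Tompkins \cite{MT}. What we add is the use of the constraint that the curve lies on the sphere, together with the integrality of the frequencies. We have not found \eqref{eq:intro} in the literature. Harmonic competitors and the decomposition into curves are already used by White, and a reflection across the boundary line is used in \cite{HM}. The passage from an epiperimetric inequality to the theorem follows the scheme of \cite{White,DSS,HM}, with some shortcuts.

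In Section \ref{sec:mono} we make the boundary straight by subtracting a thin strip, and prove almost monotonicity. Section \ref{sec:epi} contains the proof of \eqref{eq:intro} and of its equality case, which classifies the cones. The theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} collects some remarks.

Our notation is that of \cite{Federer,Simon}. Balls are open, $d_y(z):=\abs{z-y}$, and we omit the center when it is $0$; thus $T_r=T_{0,r}$. A \emph{cycle} is a compactly supported integral current without boundary. The flat distance $\bd_{B_1}(A,A')$ is the infimum of $\norm{G}(B_1)+\norm{W}(B_1)$ over integral currents with $A-A'=G+\partial W$ in $B_2$. The constants $C,c>0$ may depend on $T$ and $x$, but not on the radii. Besides the closure theorem, the homotopy formula and the isoperimetric inequality for integral currents, we use three textbook facts.
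\begin{itemize}
\item[(F1)] If $A$ is locally integral, then $\langle A,d_y,r\rangle:=\partial(A\res B_r(y))-(\partial A)\res B_r(y)$ is an integral current in $\partial B_r(y)$ for a.e.\ $r$, and
\[
\int_s^t\bM(\langle A,d_y,r\rangle)\,dr=\int_{B_t(y)\setminus B_s(y)}\abs{\nabla^Ad_y}\,d\norm{A},
\]
where $\nabla^A$ is the tangential gradient \cite[\S28]{Simon}.
\item[(F2)] If $Z$ is an integral $1$-current in $\partial B_r$, then $\bM(0\cone Z)=\frac r2\bM(Z)$ and $\partial(0\cone Z)=Z-0\cone\partial Z$. If $S$ is a locally integral cone, then $\langle S,d,1\rangle$ is integral and $S\res B_1=0\cone\langle S,d,1\rangle$ \cite[4.1.11, 4.3.14]{Federer}.
\item[(F3)] An integral $1$-current $Z$ is a finite or countable sum $\sum_i\cur{\gamma_i}$, where the $\gamma_i$ are simple Lipschitz arcs or loops in $\spt(Z)$ whose lengths add up to $\bM(Z)$. Moreover $\sum_i\bM(\partial\cur{\gamma_i})=\bM(\partial Z)$, so the arcs have their endpoints in $\spt(\partial Z)$ \cite[4.2.25]{Federer}.
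\end{itemize}
Finally, we use \eqref{eq:am} in the following form. If $r<r_0$, $\norm{T}(\partial B_r(y))=0$ and $Y$ is a $2$-cycle supported in $\overline{B_r(y)}$, then
\begin{equation}\label{eq:comp}
\norm{T}(B_r(y))\le(1+C_0r^{\alpha_0})\,\bM(T\res B_r(y)+Y).
\end{equation}
This follows by applying \eqref{eq:am} with $X=y\cone Y$ in $B_s(y)$ and letting $s\downarrow r$.

\section{Almost monotonicity at boundary points}\label{sec:mono}

Let $T$ be as in Theorem \ref{thm:main}, with $x=0$. In this section almost minimality is needed only at $0$. Let $e$ be the unit tangent vector of $\Gamma$ at $0$, let $\ell:=\R e$, and let $\alpha:=\min\{\alpha_0,\alpha_1,1\}$.

\begin{lemma}\label{lem:straight}
There are $r_1\in(0,1)$ and compactly supported integral $2$-currents $P$ and $G$ such that
\begin{itemize}
\item[(i)] $T=P+G$ and $\partial P=\cur{\ell}$ in $B_{r_1}$;
\item[(ii)] $\norm{G}(B_r)\le Cr^{2+\alpha}$ for $r\le r_1$;
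\item[(iii)] for a.e.\ $r<r_1$, every integral current $H$ supported in $\overline{B_r}$ with $\partial H=\partial(P\res B_r)$ satisfies
\[
\norm{P}(B_r)\le(1+Cr^\alpha)\bM(H)+Cr^{2+\alpha}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r_1<r_0$ small and such that $T\res B_{r_1}$ is integral. In $B_{r_1}$ the curve $\Gamma$ coincides with the graph $\{te+\psi(t)\}$ of a $C^1$ map $\psi:[-r_1,r_1]\to e^\perp$ with $\abs{\psi(t)}\le C\abs{t}^{1+\alpha}$. Let $G$ be the push-forward of the rectangle $[0,1]\times[-r_1,r_1]$ under $(s,t)\mapsto te+s\psi(t)$, oriented so that $\partial G=\cur{\Gamma}-\cur{\ell}$ in $B_{r_1}$. Then (i) holds with $P:=T\res B_{r_1}-G$. The Jacobian of the map is at most $C\abs{\psi(t)}$, and the preimage of $B_r$ lies in $\{\abs t<r\}$; this gives (ii). For (iii), apply \eqref{eq:comp} with $Y=H-P\res B_r$. We get $\norm{T}(B_r)\le(1+C_0r^\alpha)\bM(H+G\res B_r)$, and (ii) concludes the proof.
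\end{proof}

For $r<r_1$ we set
\[
a(r):=\frac{2\norm{P}(B_r)}{r^2},\qquad L(r):=\frac{\bM(\langle P,d,r\rangle)}{r}.
\]
The normalization is such that $a=L$ for a cone. The function $a$ is left continuous and locally of bounded variation, and inequalities involving $a'$ are meant in the sense of distributions. Since $\partial P$ is a line through the origin in $B_{r_1}$, (F2) gives
\begin{equation}\label{eq:coneboundary}
\partial\bigl(0\cone\langle P,d,r\rangle\bigr)=\langle P,d,r\rangle+\cur{\ell}\res B_r=\partial(P\res B_r)\qquad\text{for a.e.\ }r<r_1.
\end{equation}

\begin{proposition}\label{prop:mono}
The function $a$ is bounded and has a limit $a_0$ as $r\to0$. Moreover
\begin{gather}
ra'\ge2(L-a),\label{eq:coarea}\\
a_0-Cr^\alpha\le a(r)\le L(r)+Cr^\alpha\qquad\text{for a.e.\ }r<r_1.\label{eq:mono}
\end{gather}
\end{proposition}

\begin{proof}
By (F1), $\frac{d}{dr}\norm{P}(B_r)\ge rL(r)$, which is \eqref{eq:coarea}. By \eqref{eq:coneboundary} we may take $H=0\cone\langle P,d,r\rangle$ in Lemma \ref{lem:straight}(iii). This gives $a\le(1+Cr^\alpha)L+Cr^\alpha$, and so $L-a\ge-Cr^\alpha(1+a)$. Together with \eqref{eq:coarea}, it shows that $e^{Cr^\alpha}(1+a(r))$ is nondecreasing for a suitable $C$. The remaining claims follow.
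\end{proof}

Let $z^\perp$ be the component of $z$ normal to the approximate tangent plane of $P$ at $z$. The spherical excess $a-a_0$ controls $z^\perp$, and hence the failure of $P$ to be a cone.

\begin{corollary}\label{cor:tilt}
For $r<r_1$,
\[
\Bigl(\int_{B_r}\abs{z^\perp}\,d\norm{P}\Bigr)^2\le Cr^6\bigl(a(r)-a_0+Cr^\alpha\bigr).
\]
\end{corollary}

\begin{proof}
In $B_r$ we have $\abs{z^\perp}^2=\abs z^2(1-\abs{\nabla^Pd}^2)\le2r^2(1-\abs{\nabla^Pd})$. By (F1) and \eqref{eq:mono},
\[
\int_{B_r}\abs{z^\perp}^2\,d\norm{P}\le2r^2\Bigl(\frac{r^2a(r)}2-\int_0^rtL(t)\,dt\Bigr)\le r^4\bigl(a(r)-a_0+Cr^\alpha\bigr).
\]
Now use the Cauchy--Schwarz inequality and $\norm{P}(B_r)\le Cr^2$.
\end{proof}

\section{A global epiperimetric inequality}\label{sec:epi}

For $t\ge0$ let
\[
g(t):=\frac{\dist(t,\pi\Z)}{2(1+t)}.
\]
This function is $1$-Lipschitz. It is also subadditive, because $\dist(\cdot,\pi\Z)$ is subadditive and the denominator is increasing. We call a nonconstant Lipschitz curve in $\partial B_1$ \emph{admissible} if it is closed or its endpoints are $e$ and $-e$. It need not be simple.

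\begin{lemma}\label{lem:curve}
Let $\gamma$ be an admissible curve of length $L$. There is an integral $2$-current $H$ supported in $\overline{B_1}$ such that
\[
\partial H=\partial(0\cone\cur{\gamma})\qquad\text{and}\qquad2\,\bM(H)\le L-g(L).
\]
Moreover $2\,\bM(H)<L$, unless $\gamma$, parametrized with constant speed, is a geodesic of $\partial B_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: The energy of the harmonic extension.} Let $\gamma:\R/2\pi\Z\to\partial B_1$ have constant speed $\lambda>0$, and write $\gamma(\theta)=\sum_{j\in\Z}c_je^{ij\theta}$ with $c_j\in\C^{2+n}$. Since $\abs\gamma=1$ and $\abs{\gamma'}=\lambda$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_j\abs{c_j}^2=1,\qquad\sum_jj^2\abs{c_j}^2=\lambda^2.
\end{equation}
The harmonic extension $u(\rho e^{i\theta})=\sum_j\rho^{\abs j}c_je^{ij\theta}$ maps the unit disc $D$ into $\overline{B_1}$, and its energy is
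\[
\mathcal E:=\frac12\int_D\abs{\nabla u}^2=\pi\sum_j\abs j\,\abs{c_j}^2.
\]
Let $k:=\lfloor\lambda\rfloor$. No integer lies strictly between $k$ and $k+1$, so $(\abs j-k)(\abs j-k-1)\ge0$, that is,
\[
(2k+1)\abs j\le j^2+k(k+1)\qquad\text{for all }j\in\Z.
\]
Multiplying by $\abs{c_j}^2$ and summing, we obtain
\begin{equation}\label{eq:key}
\frac{\mathcal E}{\pi}\le\frac{\lambda^2+k(k+1)}{2k+1}=\lambda-\frac{(\lambda-k)(k+1-\lambda)}{2k+1}\le\lambda-\frac{\dist(\lambda,\Z)}{2(1+2\lambda)}.
\end{equation}
If $\mathcal E=\pi\lambda$, then \eqref{eq:parseval} gives $\sum_j(\abs j-\lambda)^2\abs{c_j}^2=0$. In this case $\gamma''=-\lambda^2\gamma$, so $\gamma$ is a geodesic.

\emph{Step 2: Closed curves.} Parametrize $\gamma$ as in Step 1, so that $\lambda=L/2\pi$. Let $D_\rho$ be the disc of radius $\rho$. The Jacobian of $u$ is at most $\frac12\abs{\nabla u}^2$. Hence the currents $u_\sharp\cur{D_\rho}$ converge in mass, as $\rho\uparrow1$, to an integer rectifiable current $H$ with $\bM(H)\le\mathcal E$. The curves $\theta\mapsto u(\rho e^{i\theta})$ converge to $\gamma$ in $W^{1,2}$ and uniformly, so $\partial H=\cur\gamma=\partial(0\cone\cur\gamma)$. By \eqref{eq:key},
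\[
2\,\bM(H)\le2\mathcal E\le L-\frac{\dist(L,2\pi\Z)}{2(1+L/\pi)}\le L-g(L).
\]

\emph{Step 3: Arcs.} Parametrize $\gamma$ on $[0,\pi]$ with constant speed $\lambda=L/\pi$. The reflection $\mathsf R(z):=2(z\cdot e)e-z$ is an isometry whose fixed set is $\ell$. Setting $\gamma(-\theta):=\mathsf R\gamma(\theta)$ therefore extends $\gamma$ to a closed curve as in Step 1. Its harmonic extension satisfies $u(\bar w)=\mathsf Ru(w)$. Consequently $u$ maps the real diameter into $\ell$, and has energy $\mathcal E/2$ on the upper half disc.

Define $H$ as in Step 2, using upper half discs. A path in $\ell$ induces the same current as the oriented segment between its endpoints. Hence $\partial H$ is the sum of the original arc and the segment from $\gamma(\pi)$ to $\gamma(0)$, which is the boundary of the cone over the arc. By \eqref{eq:key},
\[
2\,\bM(H)\le\mathcal E\le L-\frac{\dist(L,\pi\Z)}{2(1+2L/\pi)}\le L-g(L).
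\]
In both cases $2\,\bM(H)=L$ forces $\mathcal E=\pi\lambda$, and the last claim follows from Step 1.
\end{proof}

\begin{proposition}\label{prop:epi}
Let $Z$ be an integral $1$-current in $\partial B_1$ with $\spt(\partial Z)\subset\{e,-e\}$, and let $L:=\bM(Z)$. There is an integral $2$-current $H$ supported in $\overline{B_1}$ such that $\partial H=\partial(0\cone Z)$ and $2\,\bM(H)\le L-g(L)$.
\end{proposition}

\begin{proof}
By (F3), $Z=\sum_i\cur{\gamma_i}$ for admissible curves whose lengths $L_i$ add up to $L$. Let $H_i$ be given by Lemma \ref{lem:curve}. The series $H:=\sum_iH_i$ converges in mass and has the required boundary, and $2\,\bM(H)\le L-\sum_ig(L_i)\le L-g(L)$.
\end{proof}

The equality case of Lemma \ref{lem:curve} recovers the classification of cones in \cite[Lemma 3.18]{DDHM}. We need it only for the refinements of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:cones}
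An area minimizing two-dimensional cone $S$ with $\partial S=\cur\ell$ has the form
\begin{equation}\label{eq:cone}
S=\bigl(\cur{\tau_0^+}+Q\cur{\tau_0}\bigr)+\sum_{i=1}^N\theta_i\cur{\tau_i}.
\end{equation}
Here $\tau_0,\dots,\tau_N$ are oriented planes which meet pairwise only at $0$, the half-plane $\tau_0^+\subset\tau_0$ is bounded by $\ell$ and oriented like $\tau_0$, and $N,Q\ge0$ and $\theta_i\ge1$ are integers.
\end{lemma}

\begin{proof}
Let $Z:=\langle S,d,1\rangle$. Suppose that $Z=\sum_i\cur{\gamma_i}$ for admissible curves whose lengths $L_i$ add up to $\bM(Z)$, and let $H_i$ be given by Lemma \ref{lem:curve}. By (F2) and minimality, $\sum_iL_i=2\norm{S}(B_1)\le\sum_i2\,\bM(H_i)$. So equality holds for each $i$, and each $\gamma_i$ is a geodesic.

Applied to the decomposition (F3), this shows that $Z$ consists of one half great circle with endpoints $\pm e$ and finitely many great circles. Suppose that one of the circles meets another of these curves. Inserting the circle into that curve at a common point gives a new decomposition of the above kind. The spliced curve is thus a geodesic, so the two curves run along the same great circle in the same direction. This proves \eqref{eq:cone}.
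\end{proof}

\section{Boundary tangent cones and proof of Theorem \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:main} is contained in the first part of the next statement, which corresponds to \cite[Theorem 4.1]{HM}. For the uniformity assumed in the second part, see Remark \ref{rem:uniform}.

\begin{theorem}\label{thm:precise}
Let $T$ be a two-dimensional integer rectifiable current in $\R^{2+n}$. Suppose that $\partial T=\cur\Gamma$ near $x\in\Gamma$, where $\Gamma$ is a $C^{1,\alpha_1}$ curve, and that $T$ is almost minimizing at $x$. Then $T_{x,r}$ converges, as $r\to0$, to an area minimizing cone $S$ of the form \eqref{eq:cone}, with $\ell$ the tangent line of $\Gamma$ at $x$. There are $C,\beta,\varepsilon>0$ such that
\begin{equation}\label{eq:flat}
\bd_{B_1}(T_{x,r},S)\le Cr^\beta\qquad\text{for }r<\varepsilon.
\end{equation}

If $T$ is uniformly almost minimizing near $x$, then for $r<\varepsilon$ we also have
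\begin{equation}\label{eq:haus}
\sup_{y\in\spt(T_{x,r})\cap B_1}\dist(y,\spt(S))+\sup_{y\in\spt(S)\cap B_1}\dist(y,\spt(T_{x,r}))\le Cr^{\beta/3},
\end{equation}
and there are integral currents $T^0,\dots,T^N$ such that, in $B_\varepsilon(x)$,
\begin{itemize}
\item[(i)] $\partial T^0=\cur\Gamma$, $\partial T^i=0$ for $i\ge1$, and every $T^j$ is uniformly almost minimizing;
\item[(ii)] $T=\sum_jT^j$ and $\norm{T}=\sum_j\norm{T^j}$;
\item[(iii)] $T^j_{x,r}\to S^j$ as $r\to0$, where $S^0:=\cur{\tau_0^+}+Q\cur{\tau_0}$ and $S^i:=\theta_i\cur{\tau_i}$ for $i\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $x=0$ and use the notation of Section \ref{sec:mono}.

\emph{Step 1: Decay of the spherical excess.} Apply Proposition \ref{prop:epi} to the rescaled slice $(\iota_{0,r})_\sharp\langle P,d,r\rangle$, whose mass is $L(r)$, and scale back. By \eqref{eq:coneboundary}, the resulting current can be used in Lemma \ref{lem:straight}(iii). Hence $a\le(1+Cr^\alpha)(L-g(L))+Cr^\alpha$. Since $a$ is bounded, it follows that
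\[
0\le g(L)\le L-a+Cr^\alpha\qquad\text{for a.e.\ }r<r_1.
\]
In particular $\abs{L-a}\le L-a+Cr^\alpha$. As $g$ is $1$-Lipschitz, \eqref{eq:coarea} gives
\begin{equation}\label{eq:ode}
g(a)\le g(L)+\abs{L-a}\le2(L-a)+Cr^\alpha\le ra'+Cr^\alpha.
\end{equation}
If $g(a_0)>0$, then $a'\ge c/r$ near $0$, which is impossible because $a$ is bounded. Thus $a_0\in\pi\Z$.

Set $\beta:=\min\{\frac\alpha3,\frac1{8+4a_0}\}$, and choose $r_2<r_1$ such that $\abs{a-a_0}\le1$ on $(0,r_2]$. On this interval
\[
g(a)=\frac{\abs{a-a_0}}{2(1+a)}\ge2\beta(a-a_0),
\]
so \eqref{eq:ode} yields $\bigl(r^{-2\beta}(a-a_0)\bigr)'\ge-Cr^{\alpha-2\beta-1}$. Integrating from $r$ to $r_2$, we find $a(r)-a_0\le Cr^{2\beta}$. By Corollary \ref{cor:tilt},
\begin{equation}\label{eq:tilt}
\int_{B_r}\abs{z^\perp}\,d\norm{P}\le Cr^{3+\beta}\qquad\text{for }r\le r_2.
\end{equation}

\emph{Step 2: Convergence and proof of \eqref{eq:flat}.} Fix $R\ge2$ and let $0<s<r<r_2/R$. Put $h(t,z):=z/t$ and $W_{s,r}:=h_\sharp(\cur{[s,r]}\times P)$. The current $h_\sharp(\cur{[s,r]}\times\partial P)$ vanishes in $B_R$, because there it is an integer rectifiable $2$-current supported in the line $\ell$. The homotopy formula therefore gives
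\[
P_r-P_s=\partial W_{s,r}\qquad\text{in }B_R.
\]
The Jacobian of $h$ on $\cur{[s,r]}\times P$ is $t^{-4}\abs{z\wedge\vec P}=t^{-4}\abs{z^\perp}$. By \eqref{eq:tilt},
\[
\norm{W_{s,r}}(B_R)\le\int_s^rt^{-4}\int_{B_{Rt}}\abs{z^\perp}\,d\norm{P}\,dt\le C_R\,r^\beta.
\]
Since $W_{s',r}-W_{s,r}=W_{s',s}$, the currents $W_{s,r}$ converge in mass in $B_R$, as $s\to0$, to an integer rectifiable current $W_r$. Hence $P_s\to P_r-\partial W_r$ in $B_R$.

As $R$ is arbitrary, $P_s$ converges to a current $S$ in $\R^{2+n}$. We have $\partial S=\cur\ell$, and $S$ is locally integral by the closure theorem, because $a$ is bounded. By Lemma \ref{lem:straight}, with $G_r:=(\iota_{0,r})_\sharp G$,
\begin{equation}\label{eq:diff}
T_r-S=G_r+\partial W_r\quad\text{in }B_R,\qquad\norm{G_r}(B_R)+\norm{W_r}(B_R)\le C_R\,r^\beta.
\end{equation}
This proves \eqref{eq:flat} and $T_r\to S$. Moreover $(\iota_{0,t})_\sharp S=\lim_{r\to0}T_{tr}=S$ for every $t>0$, so $S$ is a cone.

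\emph{Step 3: Minimality of $S$.} Let $B_\rho(y)\subset B_R$. Slicing \eqref{eq:diff}, we get for a.e.\ $\sigma<\rho$
\begin{equation}\label{eq:sliced}
(T_r-S)\res B_\sigma(y)=E_{r,\sigma}+\partial(W_r\res B_\sigma(y)),\qquad\int_0^\rho\bM(E_{r,\sigma})\,d\sigma\le C_R\,r^\beta,
\end{equation}
where $E_{r,\sigma}:=G_r\res B_\sigma(y)-\langle W_r,d_y,\sigma\rangle$.

Take $y=0$ and $\rho=R$, and let $Y$ be a $2$-cycle supported in $B_{R-1}$. Along $r=2^{-k}$ the integrals in \eqref{eq:sliced} are summable, so $\bM(E_{r,\sigma})\to0$ for a.e.\ $\sigma\in(R-1,R)$. For a.e.\ such $\sigma$, the rescaled form of \eqref{eq:comp}, with the cycle $Y-\partial(W_r\res B_\sigma)$, gives
\[
\norm{T_r}(B_\sigma)\le(1+C_Rr^\alpha)\bigl(\bM(S\res B_\sigma+Y)+\bM(E_{r,\sigma})\bigr).
\]
By lower semicontinuity of the mass, $\norm{S}(B_\sigma)\le\bM(S\res B_\sigma+Y)$. Thus $S$ is area minimizing, and Theorem \ref{thm:main} is proved. Lemma \ref{lem:cones} gives \eqref{eq:cone}.

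\emph{Step 4: Proof of \eqref{eq:haus}.} From now on $T$ is uniformly almost minimizing near $0$, and $r$ is small. Let $(A,A')$ be either $(T_r,S)$ or $(S,T_r)$. Let $y\in\spt(A)\cap B_1$ and $2\rho:=\min\{1,\dist(y,\spt(A'))\}$. We must show that $\rho\le Cr^{\beta/3}$. The part of $\Gamma/r$ in $B_2$ lies within $C_1r^\alpha$ of $\ell$ for some constant $C_1$, and we may assume that $\rho>C_1r^\alpha$.

We claim that $\mu(\sigma):=\norm{A}(B_\sigma(y))\ge c\sigma^2$ for $\sigma<\rho$. For $A=S$ this is clear from \eqref{eq:cone}. For $A=T_r$ we have $\dist(y,\ell)\ge2\rho$, since $\ell\subset\spt(S)$, and so $T_r$ has no boundary in $B_\rho(y)$. By the isoperimetric inequality and (F1), for a.e.\ $\sigma$ the cycle $\langle T_r,d_y,\sigma\rangle$ bounds an integral current of mass at most $C\mu'(\sigma)^2$. After a nearest point projection, this current is supported in $\overline{B_\sigma(y)}$. Then \eqref{eq:comp} gives $0<\mu\le C(\mu')^2$, that is $(\sqrt\mu)'\ge c$, and the claim follows.

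Now $A'$ vanishes in $B_\rho(y)$. So by \eqref{eq:sliced}, with $R=2$, the currents $A\res B_\sigma(y)$ and $\pm E_{r,\sigma}$ differ by a cycle supported in $\overline{B_\sigma(y)}$. By \eqref{eq:comp}, or by the minimality of $S$, we get $c\sigma^2\le\mu(\sigma)\le2\,\bM(E_{r,\sigma})$ for a.e.\ $\sigma<\rho$. Integrating in $\sigma$ gives $\rho^3\le Cr^\beta$.

\emph{Step 5: Proof of \textup{(i)--(iii)}.} Choose open cones $K_j\supset\spt(S^j)\setminus\{0\}$ whose closures meet pairwise only at $0$. Applying \eqref{eq:haus} with $r=2\abs z$, we get
\begin{equation}\label{eq:near}
\dist(z,\spt(S))\le C\abs z^{1+\beta/3}\qquad\text{for }z\in\spt(T)\text{ near }0.
\end{equation}
Hence, for small $\varepsilon$, in $B_{2\varepsilon}\setminus\{0\}$ we have $\spt(T)\subset\bigcup_jK_j$ and $\Gamma\subset K_0$. We also choose $\varepsilon$ so that $T\res B_{2\varepsilon}$ is integral. Set $T^j:=T\res(K_j\cap B_{2\varepsilon})$. Then (ii) holds.

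Near each point of $B_{2\varepsilon}\setminus\{0\}$, the current $T^j$ equals $T$ or $0$. So the identities for $\partial T^j$ in (i) hold away from the origin. They extend across it, because cutting off a test form in $B_s$ produces an error at most $C(s^{-1}\norm{T}(B_s)+s)\le Cs$.

Let $\chi_j$ be $0$-homogeneous and smooth away from $0$, equal to $1$ on $K_j$ and to $0$ on the other cones. If $\omega$ is a test form vanishing near $0$, then for small $r$ we have $T^j_r(\omega)=T_r(\chi_j\omega)$, which tends to $S(\chi_j\omega)=S^j(\omega)$. Since $\norm{T_r}(B_s)\le Cs^2$, this proves (iii).

It remains to prove almost minimality. Let $T':=T-T^j$ and $y\in\spt(T^j)\cap B_\varepsilon$. For small $r$ and $X$ supported in $B_r(y)$, \eqref{eq:am} and (ii) give
\[
\norm{T^j}(B_r(y))\le(1+C_0r^{\alpha_0})\norm{T^j+\partial X}(B_r(y))+C_0r^{\alpha_0}\norm{T'}(B_r(y)).
\]
The last term can be absorbed once we know that $\norm{T'}(B_r(y))\le C\norm{T^j}(B_r(y))$ for small $r$, uniformly in $y$. If $\norm{T'}(B_r(y))\ne0$, then $B_r(y)$ meets some $K_i$ with $i\ne j$. Hence $\abs y\le Cr$ and $\norm{T'}(B_r(y))\le Cr^2$. So it suffices to show that $\norm{T^j}(B_r(y))\ge cr^2$ when $\abs y\le Cr$ and $r$ is small.

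If this failed, there would be $r_k\to0$ and $y_k\in\spt(T^j)$ such that $y_k/r_k\to w$ and $r_k^{-2}\norm{T^j}(B_{r_k}(y_k))\to0$. By \eqref{eq:near}, $w\in\spt(S)\cap\overline{K_j}=\spt(S^j)$. But (iii) and lower semicontinuity give $\norm{S^j}(B_{1/2}(w))=0$, a contradiction.
\end{proof}

\section{Remarks on the hypotheses and on sharpness}\label{sec:remarks}

\begin{remark}
Proposition \ref{prop:epi} puts no restriction on the multiplicity of $\partial Z$. So, after replacing $G$ by $qG$, Section \ref{sec:mono} and Steps 1--3 prove convergence to an area minimizing cone, with the rate \eqref{eq:flat}, whenever $\partial T=q\cur\Gamma$ for an integer $q\ge0$. They also allow an additional error $C_0r^{2+\alpha_0}$ in \eqref{eq:am}. The case $q=0$ gives the interior uniqueness theorems of \cite{White,DSS}, and $q\ge2$ gives that of \cite{DNS}.
\end{remark}

\begin{remark}\label{rem:uniform}
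The definition in \cite{HM} lets the constants in \eqref{eq:am} depend on the point. The proof of the Hausdorff estimate there uses a lower density bound which is uniform near $x$, and some such uniformity is necessary for the second part of Theorem \ref{thm:precise}.

Indeed, in $\C^2$ the sum of a half-plane in $\C\times\{0\}$ and the plane $\{0\}\times\C$ is calibrated by the K\"ahler form. In each annulus $\{2^{-k}<\abs z<2^{1-k}\}$, remove a small disc from both sheets and join the holes by a thin smooth tube, so that the modification has mass at most $16^{-k}$. The new current differs from a minimizer by a mass $O(r^4)$ in $B_r$, so it is almost minimizing at $0$. It is almost minimizing at every other point because it is smooth there. However, the tubes violate \eqref{eq:haus}. They also connect the two sheets in every ball around $0$, which rules out (i)--(iii) by the constancy theorem.
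\end{remark}

\begin{remark}
The bound $\pi\frac{\lambda^2+k(k+1)}{2k+1}$ which \eqref{eq:key} gives for the least area spanned by a closed spherical curve of length $2\pi\lambda$ is sharp for every $\lambda$. Let $b_0^2+b_1^2=1$. The holomorphic disc $w\mapsto(b_0w^k,b_1w^{k+1})$ is area minimizing and has area $\pi(kb_0^2+(k+1)b_1^2)$. Its boundary lies in the unit sphere of $\C^2$ and has constant speed $\lambda$, where $\lambda^2=k^2b_0^2+(k+1)^2b_1^2$. Its area thus equals the bound.
\end{remark}

\end{document}
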